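\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}

\title{\textbf{Spontaneous Unitarity Violation with Colored Noise:\\ Born's Rule and Causality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Models of spontaneous unitarity violation (SUV) describe measurement as a nonlinear evolution driven by an external noise. They have been thought to conserve Born's probabilities during collapse only if the noise is white. This paper gives an explicit SUV equation that conserves them exactly, at all times, for any number of outcomes, any correlation time and any coupling strength. The equation localises the state in the thermodynamic limit, and a variant of it has exactly linear ensemble dynamics. We then show that these properties do not secure causality. A regular model driven by state-independent colored noise permits faster-than-light signalling, through two consecutive uses of the apparatus, unless it is a random Hamiltonian evolution. In the standard two-state SUV model, a spin echo transmits one bit per Bell pair with arbitrarily small error, however short the correlation time.
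\end{abstract}

\tableofcontents

\section{Introduction}
Objective collapse theories modify Schr\"odinger's equation so that a superposition of pointer states evolves into a single one. In models of spontaneous unitarity violation (SUV), the modification has a strength $J=\epsilon\mathcal N$, where $\epsilon$ is very small and $\mathcal N$ is the size of the apparatus \cite{vW}. The outcome is selected by an external noise whose statistics do not depend on the measured state. Since this noise is meant to be physical, it should have a nonzero correlation time $\tau$. We ask whether such \emph{colored} noise is compatible with Born's rule and with causality.

Sec.~2 fixes the framework. Sec.~3 constructs the models and derives Born's rule, and Sec.~4 treats signalling. Sec.~5 discusses the interpretation of the probabilities and the limitations of the results, and Sec.~6 concludes.

\subsection{The Problem of Colored Noise}
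Let $P_1,\dots,P_N$ project onto the pointer subspaces, and let $p_j(t)=\|P_j\psi_t\|^2$. With $\E$ the average over the noise, we say that Born's rule is \emph{conserved} if
\begin{equation}\label{born}
\E\,p_j(t)=p_j(0)\qquad\text{for all $j$, all $t\ge0$ and all initial states.}
\end{equation}
Earlier work falls into three groups.
\begin{enumerate}
\item White noise. Continuous spontaneous localisation satisfies Eq.~\eqref{born} \cite{GPR}. So does the limit $\tau\to0$ of SUV, provided that the couplings obey a fluctuation--dissipation relation \cite{MW1,MW2,M26}.
\item Colored noise with a state-dependent law. Non-Markovian state diffusion and the related collapse models obtain Born's rule by weighting each noise history with a squared norm of the state \cite{DS,AB,TW}. SUV aims to avoid this assumption.
\item Colored noise with a state-independent law. Suitably distributed static noise gives Born's rule for the final outcomes \cite{MWW,Entropy}. At intermediate times, Mukherjee, Lenstra, Mertens and van Wezel found numerically that the correlated-noise models they examined violate Eq.~\eqref{born} \cite{witness}. They proposed Eq.~\eqref{born} as a necessary and sufficient condition for the absence of signalling. Finding an admissible colored-noise model for general $N$ is left open in \cite{MW2}.
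\end{enumerate}
Chawda \cite{Chawda} uses SUV to reconcile the propensity interpretation of probability with relativity. That argument rests on the conclusion, drawn from a two-state model, that only white noise satisfies Eq.~\eqref{born}. The same paper finds white noise implausible, and asks for a colored noise that gives both Born's rule and the localisation of large systems.

\subsection{Main Results}
\begin{itemize}
\item Born's rule does not require white noise. Eq.~\eqref{model} below satisfies Eq.~\eqref{born} for every noise whose law is invariant under changes of the pointer phases (Theorem~\ref{thm:born}). With Ornstein--Uhlenbeck noise of any fixed $\tau$, it localises the state as $\mathcal N\to\infty$ (Theorem~\ref{thm:collapse}). No coupling has to be tuned. This answers the question of \cite{Chawda}.
\item Exactly linear ensemble dynamics does not require white noise either (Theorem~\ref{thm:linear}).
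\item Causality does exclude colored noise. Every model in the class of Sec.~2.1 that is not Hamiltonian permits signalling (Theorem~\ref{thm:signal}). In particular, the condition of \cite{witness} is insufficient when an apparatus can be used twice.
\item In the two-state model of \cite{Chawda}, the attainable signal does not become small as $\tau\to0$ (Theorem~\ref{thm:echo}).
\end{itemize}

\section{Theoretical Background}
This section defines the class of models and records the tools used later.

\subsection{Colored-Noise Models}
The Hilbert space $\Hs$ is finite-dimensional and $\hbar=1$. The $P_j$ are nonzero orthogonal projectors of any rank, with sum $1$. In the explicit models the pointer states are degenerate, so we omit the unperturbed Hamiltonian.

A \emph{colored-noise model} is an equation
\begin{equation}\label{class}
\dot\rho_t=V_t(\rho_t),\qquad \rho_t=|\psi_t\rangle\langle\psi_t|,
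\end{equation}
where $V$ is a jointly measurable random vector field tangent to the manifold of pure states. We make two assumptions.
\begin{itemize}
\item The field $V$ is independent of the state fed to the apparatus and of any operations performed on that state.
\item Let $B_t$ be the sum of the supremum and the Lipschitz constant of $V_t$, both in Hilbert--Schmidt norm. Then $\int_0^T\E B_t^2\,dt<\infty$ for every $T$.
\end{itemize}
The dependence on the state and on the noise is otherwise arbitrary. The noise need not be Gaussian, Markovian or stationary. White noise is excluded because it is not a function of time. We write $\Phi_{s,t}$ for the flow of Eq.~\eqref{class} from $s$ to $t$.

\begin{lemma}\label{lem:short}
For almost every $t$ the following holds, with $I=[t-\delta,t]$ or $I=[t,t+\delta]$. As $\delta\to0$, $\delta^{-1}\int_IB_s\,ds\to B_t$ in mean square, and
\[
\E\sup_\rho\big\|\delta^{-1}(\Phi_I(\rho)-\rho)-V_t(\rho)\big\|^2\to0 .
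\]
\end{lemma}
\begin{proof}
Put $\beta=\int_IB_s\,ds$. Lebesgue's differentiation theorem for Banach-valued functions gives, for almost every $t$, both $\beta/\delta\to B_t$ and $\delta^{-1}\int_IV_s\,ds\to V_t$ in the stated norms. During $I$ a state moves by at most $\min(\beta,2)$. Hence $\Phi_I(\rho)-\rho$ differs from $\int_IV_s(\rho)\,ds$ by at most $\beta\min(\beta,2)$. After division by $\delta$ this tends to zero in mean square, because $\min(\beta,2)$ is bounded and tends to zero almost surely.
\end{proof}

\subsection{Remote Preparation and Symmetries}
We use two standard theorems. An \emph{ensemble} is a finitely supported probability distribution on pure states.
\begin{itemize}
\item Remote preparation \cite{Gisin,HJW}. If Bob holds a purification of Alice's density matrix, he can prepare on her side any ensemble with that density matrix, by choosing his measurement.
\item Kadison's theorem \cite{Kadison}. Every affine bijection of the set of density matrices on $\Hs$ is conjugation by a unitary or an antiunitary operator.
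\end{itemize}

\section{SUV with Colored Noise: Models and Mechanisms}
We first identify why the existing models violate Eq.~\eqref{born}. We then remove that obstruction and show that the resulting equation causes collapse.

\subsection{Why the Existing Models Fail}
In the existing models, the weight $p$ in a superposition of two outcomes obeys an equation that does not involve the relative phase.

\begin{proposition}\label{prop:blind}
Let $\dot p=f_t(p)$ on $[0,1]$, with $f_t(0)=f_t(1)=0$ and with the regularity of Sec.~2.1. If $\E\,\Phi_{s,t}(p)=p$ for all $p$ and all $s<t$, then $f_t=0$ almost surely for almost every $t$. For stationary noise it is enough to assume this for $s=0$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:short} holds on $[0,1]$ with the same proof. Take $t$ as in the lemma, and put $\Phi_1=\Phi_{t-\delta,t}$, $\Phi_2=\Phi_{t,t+\delta}$ and $u_i=\Phi_i-\id$. By hypothesis,
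\[
\E[u_2\circ\Phi_1-u_2]=\E[\Phi_2\circ\Phi_1-\Phi_1-\Phi_2+\id]=0 .
\]
Integrate over $[0,a]$ and use $\int_0^a(u_2\circ\Phi_1)(1+u_1')\,dp=\int_0^{\Phi_1(a)}u_2\,dp$. This gives
\begin{equation}\label{blind}
\E\int_a^{a+u_1(a)}u_2\,dp=\E\int_0^a(u_2\circ\Phi_1)\,u_1'\,dp .
\end{equation}
The functions $u_1/\delta$, $u_2/\delta$ and $(u_2\circ\Phi_1)/\delta$ all converge to $f_t$ in the norm of the lemma. Thus the left side is $\delta^2\E f_t(a)^2+o(\delta^2)$.

The flow is increasing in $p$, so $f_s\circ\Phi_{t-\delta,s}$ has total variation at most $B_s$. Therefore $\int_0^1|u_1'|\,dp\le\int_{t-\delta}^tB_s\,ds$, whose $L^2$ norm is $O(\delta)$. On the right of Eq.~\eqref{blind} we may then replace $u_2\circ\Phi_1$ by $u_1$, with error $o(\delta^2)$. That side becomes $\frac12\E u_1(a)^2=\frac12\delta^2\E f_t(a)^2+o(\delta^2)$. Hence $\E f_t(a)^2=0$ for every $a$.
\end{proof}

For example, the $N$-outcome equation proposed in \cite{MW2} reduces, on two occupied outcomes, to
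\[
\dot p=2p(1-p)\big[2J(2p-1)+G(\xi^1_t-\xi^2_t)\big].
\]
For $J\ne0$, no stationary noise of finite variance makes it satisfy Eq.~\eqref{born}. The same holds for the two-state model of \cite{Chawda}.

\subsection{The Central Idea}
We let the phase take part in the dynamics. Represent a superposition with weight $r$ and relative phase $\varphi$ by an arc of a circle, with centre $\varphi$ and length $2\pi r$. Let the noise move the points of the circle. Any deformation stretches some arcs and shrinks others, but it keeps the total length. If the noise has no preferred direction, each arc therefore keeps its length on average, whatever the correlations in time.

To turn this into an equation, let $P,Q$ be mutually orthogonal projectors and $X$ an operator. When $P\psi$ and $Q\psi$ are both nonzero, set
\[
r=\frac{\|P\psi\|^2}{\|P\psi\|^2+\|Q\psi\|^2},\qquad
\eta=\frac{\langle P\psi|X|Q\psi\rangle}{\|P\psi\|\,\|Q\psi\|},
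\]
\begin{equation}\label{F}
F_{P,Q}(X;\psi)=c\,\big[(1-r)P-rQ\big]\psi,\qquad
c=-\frac{\sin\pi r}{2\pi r(1-r)}\re\eta+i\cos(\pi r)\im\eta .
\end{equation}
Otherwise set $F_{P,Q}=0$. With $Q_k=P_{k+1}+\dots+P_N$ and a matrix-valued noise $\Xi_t$, the model is
\begin{equation}\label{model}
\frac{d\psi_t}{dt}=J\sum_{k=1}^{N-1}F_{P_k,Q_k}(\Xi_t;\psi_t),\qquad J=\epsilon\mathcal N .
\end{equation}

The equation preserves the norm, since $\langle\psi|F_{P,Q}\rangle=0$. It acts on rays, since $F_{P,Q}(X;z\psi)=zF_{P,Q}(X;\psi)$ for complex $z$. The inequality $\sin\pi r\le4r(1-r)$ gives $|c|\le|\eta|\le\|X\|$.

The field is also globally Lipschitz. With $d=\min(\|P\psi\|,\|Q\psi\|)$, the vector multiplying $c$ has norm at most $d$ and a bounded derivative, while the derivative of $c$ is $O(\|X\|/d)$. So $F_{P,Q}$ is continuous, and its derivative is $O(\|X\|)$ outside two proper complex subspaces.

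We assume that $\E\|\Xi_t\|^2$ is locally integrable, so that Eq.~\eqref{model} is a colored-noise model. We call the noise \emph{phase invariant} if the process $U\Xi_tU^\dagger$ has the same law as $\Xi_t$ for every $U=\sum_je^{i\theta_j}P_j$. Three stationary examples are:
\begin{itemize}
\item Ornstein--Uhlenbeck noise. The entries of $\Xi_t$ are independent, circularly symmetric complex Gaussian processes with covariance $e^{-|t-s|/\tau}$.
\item Static noise. This is the same with $\tau=\infty$.
\item Pulsed noise. Let $t_0$ be uniform on $(-\tau,0]$, and put $t_n=t_0+n\tau$ and $h(t)=2\sin^2(\pi(t-t_0)/\tau)$. On $[t_n,t_{n+1}]$ let $\Xi_t=h(t)X_n$, where the $X_n$ are independent and uniform on the ball $\|X\|\le1$.
\end{itemize}

Several ingredients have precedents. Pearle used random phases to select outcomes \cite{Pearle76}, and nested two-way choices were used with static noise in \cite{Entropy}. Conservation of mean arc length is familiar for independent random circle maps \cite{KN}. The circle flow that appears below is that of sinusoidally forced phase oscillators \cite{MMS}.

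\subsection{Emergence of Born's Rule}
For each occupied outcome put $v_j=P_j\psi_0/\|P_j\psi_0\|$. Eq.~\eqref{model} only multiplies these components by scalars.

\begin{theorem}\label{thm:born}
For every phase-invariant noise, every $N$ and every $J$, Eq.~\eqref{model} satisfies Eq.~\eqref{born}. If $\Hs=\Hs_A\otimes\Hs_B$ and the $P_j$ act on $\Hs_A$ only, the mean reduced state of $B$ is constant for every initial state.
\end{theorem}
\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. The terms $k\ge2$ of Eq.~\eqref{model} form an equation of the same kind on the range of $Q_1$, with $N-1$ outcomes and phase-invariant noise $Q_1\Xi_tQ_1$. If $P_1\psi_0=0$, only these terms act. If $Q_1\psi_0=0$, the state is constant.

In the remaining case, let $u_t$ solve the smaller equation with $u_0=Q_1\psi_0/\|Q_1\psi_0\|$. By homogeneity,
\begin{equation}\label{ab}
\psi_t=\alpha_tv_1+\beta_tu_t,\qquad \dot\alpha=Jc(1-r)\alpha,\qquad\dot\beta=-Jcr\beta ,
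\end{equation}
where $r=|\alpha|^2$. Put $\varphi=\arg(\alpha/\beta)$, so that $\varphi_0=0$, and put $\zeta_t=\langle v_1|\Xi_t|u_t\rangle$. Then $\eta=e^{-i\varphi}\zeta_t$, and
\begin{equation}\label{rphi}
\dot r=-\frac J\pi\sin(\pi r)\re\eta,\qquad\dot\varphi=J\cos(\pi r)\im\eta .
\end{equation}
It follows that both endpoints $x=\varphi\pm\pi r$ of the arc obey
\begin{equation}\label{circle}
\dot x=J\im(\zeta_te^{-ix}).
\end{equation}
Let $g_t:\mathbb R\to\mathbb R$ be the flow of Eq.~\eqref{circle}. The function $g_t(x)-x$ is $2\pi$-periodic.

Now conjugate the noise by $e^{i\theta}P_1+Q_1$. This leaves $u_t$ unchanged, multiplies $\zeta_t$ by $e^{i\theta}$, and replaces $g_t(x)$ by $g_t(x-\theta)+\theta$. The weight becomes
\begin{equation}\label{rtheta}
r_t^\theta=\frac{g_t(\pi r_0-\theta)-g_t(-\pi r_0-\theta)}{2\pi}.
\end{equation}
By periodicity, the average of $r^\theta_t$ over $\theta\in[0,2\pi]$ equals $r_0$ for every noise history. By phase invariance, we may insert this average under $\E$. Thus $\E p_1(t)=r_0$, and for $j\ge2$,
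\[
\E p_j(t)=\E\big[(1-r_t)\|P_ju_t\|^2\big]=(1-r_0)\,\E\|P_ju_t\|^2=p_j(0).
\]
For the last statement, the cross terms vanish under $\tr_A$, so that $\tr_A|\psi_t\rangle\langle\psi_t|=\sum_jp_j(t)\tr_A|v_j\rangle\langle v_j|$.
\end{proof}

\subsection{Dynamical Symmetry Breaking}
Next we show that the state collapses.

\begin{theorem}\label{thm:collapse}
Consider Eq.~\eqref{model} with phase-invariant noise.
\begin{enumerate}
\item[(a)] Suppose that, almost surely, $\Xi_s$ is continuous and $\langle v_k|\Xi_s|v_j\rangle\ne0$ for all $s\in[0,T]$ and all occupied $k<j$. Fix $t\in(0,T]$. As $J\to\infty$, the state $\rho_t$ converges in law to the state that equals $|v_j\rangle\langle v_j|$ with probability $p_j(0)$.
\item[(b)] For pulsed noise and any $J,\tau>0$, the state $\rho_t$ converges almost surely as $t\to\infty$. Its limit is $|v_j\rangle\langle v_j|$ with probability $p_j(0)$. The conclusion of (a) also holds for this noise.
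\end{enumerate}
\end{theorem}

Part (a) covers static noise. It also covers Ornstein--Uhlenbeck noise, since each matrix element is then a rescaled and time-changed planar Brownian motion, which never visits zero. For these noises, taking $\epsilon\to0$ before $\mathcal N\to\infty$ leaves the state unchanged, whereas the opposite order localises it at every $t>0$. This is the singular limit that defines SUV, obtained at fixed $\tau$.

\begin{proof}[Proof of (a)]
We show by induction on $N$ that, for every $s_1\in(0,T)$,
\begin{equation}\label{claim}
\min_{j,\gamma}\ \sup_{s_1\le s\le T}\|\psi_s-e^{i\gamma}v_j\|\to0\quad\text{in probability as }J\to\infty .
\end{equation}
Theorem~\ref{thm:born} then identifies the probabilities. As before, we may assume the form \eqref{ab}, with Eq.~\eqref{claim} known for $u_s$.

\emph{Step 1: the circle flow contracts strongly somewhere.} Let $A$ be the event that $\|\Xi_s\|\le K$ and $|\langle v_1|\Xi_s|v_j\rangle|\ge a$ for all $s\le T$ and all occupied $j\ge2$. Its probability is close to one if $K$ is large and $a>0$ is small. Choose $s_0\in(0,s_1)$ such that
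\[
\kappa=a(s_1-s_0)/4-Ks_0>0 .
\]
For each $j$ choose a $C^1$ function $\chi_j$ that stays within $\pi/24$ of a continuous argument of $\langle v_1|\Xi_s|v_j\rangle$. It depends on the noise but not on $J$.

Apply Eq.~\eqref{claim} to $u_s$ on $[s_0,T]$. On $A$, apart from an event whose probability tends to zero, there are $j$ and $\gamma$ such that throughout this interval
\[
|\zeta_s|\ge a/2,\qquad|\arg\zeta_s-\gamma-\chi_j(s)|\le\pi/12,\qquad|\chi_j'(s)|<Ja/4 .
\]
Eq.~\eqref{circle} reads $\dot x=-J|\zeta_s|\sin(x-\arg\zeta_s)$. At both ends of the moving interval $|x-\gamma-\chi_j(s)|\le\pi/4$, the velocity points inwards and has size at least $Ja/4$. A trajectory inside this interval at time $s_0$ therefore stays inside, and along it $\partial\dot x/\partial x\le-Ja/4$. Before $s_0$ we have $|\partial\dot x/\partial x|\le JK$. Consequently,
\begin{equation}\label{contract}
m_s:=\min_xg_s'(x)\le e^{-\kappa J}\qquad\text{for all }s\in[s_1,T].
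\end{equation}
Let $A_J$ be the event that Eq.~\eqref{contract} holds and $\sup_{s\le T}\|\Xi_s\|\le K$. Then $\liminf\Pr(A_J)\ge\Pr(A)$. The event $A_J$ is invariant under the rotation by $\theta$ used in Eq.~\eqref{rtheta}.

\emph{Step 2: one of the two arcs is short.} For $w=e^{ix}$, Eq.~\eqref{circle} is the Riccati equation $\dot w=\frac J2(\zeta-\bar\zeta w^2)$. Thus $g_s$ is a M\"obius map of the circle. For some $x_*$, and with $y=x-x_*$, its derivative is
\[
g_s'(x)=\frac1{m_s\cos^2(y/2)+m_s^{-1}\sin^2(y/2)}\le\frac{m_s}{\sin^2(y/2)} .
\]
Put $d=\sqrt{m_s}$. The fraction of angles $\theta$ for which an endpoint $\pm\pi r_0-\theta$ lies within $d$ of $x_*$ is at most $2d/\pi$. For all other angles, either the arc or its complement avoids that neighbourhood of $x_*$. Its image then has length at most $4m_s\cot(d/2)\le8d$. The $\theta$-average of $r^\theta_s(1-r^\theta_s)$ is therefore at most $d/(2\pi)+4d/\pi\le2d$. This gives
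\begin{equation}\label{small}
\E\Big[\mathbf 1_{A_J}\sqrt{r_s(1-r_s)}\Big]\le\sqrt2\,e^{-\kappa J/4}\qquad(s_1\le s\le T).
\end{equation}

\emph{Step 3: the state stops moving.} By Eq.~\eqref{ab}, the speed of $(\alpha_s,\beta_s)$ is $J|c|\sqrt{r_s(1-r_s)}$, and $|c|\le K$ on $A_J$. By Eq.~\eqref{small}, the expected length of its path over $[s_1,T]$, restricted to $A_J$, tends to zero. The same holds for $r_{s_1}(1-r_{s_1})$. Since $\Pr(A)$ can be taken arbitrarily close to one, both quantities tend to zero in probability. So $(\alpha_s,\beta_s)$ stays uniformly close to a constant of the form $(e^{i\gamma},0)$ or $(0,e^{i\gamma})$. With the induction hypothesis, this proves Eq.~\eqref{claim}.
\end{proof}

\begin{proof}[Proof of (b)]
Condition on $t_0$. The pulses are independent, so Theorem~\ref{thm:born} makes the vector $p(t_n)$, $n\ge1$, a bounded martingale. We follow the gambler's-ruin argument of \cite{Pearle82}.

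Let $W(\psi)$ be the mean squared change of $p$ in one full pulse that starts from $\psi$. It is continuous in $\psi$. Suppose that $\psi$ occupies at least two outcomes, and let $k$ be the first of them. By Eq.~\eqref{rphi}, the pulse changes $p_k$ by
\[
-\frac{J\tau}\pi\sin(\pi p_k)\re\eta+O(\|X\|^2),
\]
with $\eta$ evaluated at the start. This is nonzero on an open set of matrices $X$, so $W(\psi)>0$.

Martingale increments are orthogonal, so $\sum_n\E W(\psi_{t_n})\le1$. Hence $W(\psi_{t_n})\to0$ almost surely. By compactness, the limit of the martingale is a vertex of the simplex, and the $j$th vertex has probability $p_j(0)$. Since $|\dot p_j|\le4NJp_j$, a weight that tends to zero along the $t_n$ also does so in continuous time.

For the limit $J\to\infty$, note that the noise is static during the first pulse, after a change of time variable. By (a), the mean of $1-\sum_jp_j^2$ tends to zero at time $\min(t,t_1)$. For $t>t_1$ we have $\E[p(t)\mid\psi_{t_1}]=p(t_1)$. By Jensen's inequality, the mean at time $t$ is no larger than at $t_1$.
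\end{proof}

\subsection{Linear Ensemble Dynamics}
Gisin's condition for the absence of signalling asks for more than Eq.~\eqref{born}. It asks that the whole averaged density matrix evolve linearly \cite{Gisin}. This too can be achieved, by adding pulses that change only phases.

\begin{theorem}\label{thm:linear}
Let $N\ge2$, and let $J,\tau>0$ satisfy $J\tau\le1$. There is a stationary colored-noise model with the following properties. Its field is continuous in time, has mean zero, and is uncorrelated at lags of $\tau$ or more. For every pure initial state and every $t\ge0$,
\begin{equation}\label{channel}
\E\rho_t=\ell(t)\rho_0+(1-\ell(t))\sum_jP_j\rho_0P_j ,
\end{equation}
where $\ell$ is independent of $\rho_0$ and decays exponentially. Moreover, $\rho_t$ converges almost surely, and its limit is $|v_j\rangle\langle v_j|$ with probability $p_j(0)$.
\end{theorem}
\begin{proof}
Fix $P=P_j$ and $Q=1-P$. Write $\psi=\alpha v+\beta u$, with unit vectors $v$ and $u$ in the ranges of $P$ and $Q$, and put $r=|\alpha|^2$. We define two kinds of pulse. Each is a time-independent field that keeps $v$ and $u$ fixed and is run for a duration $\Theta$.

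\emph{Collapse pulses.} The field is $F_{P,Q}(X;\psi)$, with $X$ uniform on the unit ball. The number $\zeta=\langle v|X|u\rangle$ is bounded, and its law is rotation invariant and independent of $u,v$. By Theorem~\ref{thm:born}, the mean of $r$ is conserved. By Eq.~\eqref{ab} with $J=1$, the coherence $\alpha\bar\beta$ is multiplied on average by
\[
C(r,\Theta)=\E\exp\int_0^\Theta\big[(1-2r_s)\re c_s+i\im c_s\big]\,ds .
\]
Eq.~\eqref{rphi} and the function $\sin(\pi r)/(r(1-r))$ are smooth up to $r=0,1$. Hence $C$ is smooth on $[0,1]\times\mathbb R$. The symmetry $\zeta\mapsto\bar\zeta$ makes it real, and $\zeta\mapsto-\zeta$ makes it even in $\Theta$. Also $C(r,0)=1$.

Multiply $C-1$ by an even smooth function of $\Theta$ that equals one on $[-1,1]$ and is supported in $(-\pi,\pi)$. The Fourier series of the product gives
\begin{equation}\label{fourier}
C(r,\Theta)-1=\sum_{n\ge1}f_n(r)(\cos n\Theta-1)\qquad(|\Theta|\le1).
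\end{equation}
By smoothness, the numbers $M_n=2^{-n}+\sup|f_n|+\sup|f_n'|$ decay faster than any power of $n$.

\emph{Phase pulses.} Let $S(x)=\min(1,\max(0,x))$ and $b_n=f_n/M_n$, so that $|b_n|\le1$. A pulse of type $n$ has the field
\[
i\sigma n\,S\big(w-b_n(r)\big)P\psi ,
\]
where $\sigma$ is a fair sign and $w$ is independent and uniform on $[-1,2]$. This field conserves $r$ and has Lipschitz constant $O(n)$. The factor $S$ equals $0$ with probability $(1+b_n)/3$ and $1$ with probability $(1-b_n)/3$. Otherwise it is uniform on $[0,1]$. So the coherence is multiplied on average by
\begin{equation}\label{phase}
1+\frac{1-b_n(r)}3(\cos n\Theta-1)+\frac13\Big(\frac{\sin n\Theta}{n\Theta}-1\Big).
\end{equation}

\emph{The mixture.} Put $Z=1+3\sum_nM_n$. Choose a collapse pulse with probability $1/Z$, and a pulse of type $n$ with probability $3M_n/Z$. In the weighted sum of Eqs.~\eqref{fourier} and \eqref{phase}, the terms containing $f_n(r)$ cancel. The mean factor is
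\[
\lambda(\Theta)=1-\frac1Z\sum_{n\ge1}M_n\Big(2-\cos n\Theta-\frac{\sin n\Theta}{n\Theta}\Big).
\]
It does not depend on the state, and it lies in $(-\frac13,1)$ for $0<\Theta\le1$. Finally, choose $j$ uniformly. The averaged pulse is then a linear map. It fixes the blocks $P_i\rho P_i$ and multiplies each off-diagonal block by $1-\frac2N(1-\lambda(\Theta))$.

Draw an independent pulse for each interval $[t_n,t_{n+1}]$ of Sec.~3.2, and multiply its field by $Jh(t)$. The resulting field is stationary and continuous in time, and $B_t$ has all moments. The symmetries $X\mapsto-X$ and $\sigma\mapsto-\sigma$ give mean zero, and hence no correlation between different pulses.

Any part of a pulse has $\Theta\le J\tau\le1$. Given $t_0$, each pulse is independent of the state that enters it, so the linear maps compose. Averaging over $t_0$ gives Eq.~\eqref{channel}. Each full pulse contributes the same factor of modulus less than one, so $\ell$ decays exponentially.

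Collapse follows as in Theorem~\ref{thm:collapse}(b). The weights form a martingale along the $t_n$, the collapse pulses make $W$ positive whenever some $p_j\in(0,1)$, and the phase pulses leave all weights fixed.
\end{proof}

\section{Causality}
The conditions met in Sec.~3 concern a single run of the apparatus. We now let the experimenter act within the correlation time. As in \cite{Chawda,witness}, a macroscopic device is assumed to perform instantaneous measurements that obey Born's rule. We idealise preparations and unitary gates in the same way.

\subsection{Two Runs of the Same Apparatus}
Alice's apparatus evolves her system by Eq.~\eqref{class}. Let $\mu$ and $\mu'$ be ensembles with the same density matrix, and let $O$ be an observable with outcomes $\pm1$. The protocol uses one entangled pair.
\begin{enumerate}
\item Just before time $t-\delta$, the distant party Bob prepares either $\mu$ or $\mu'$ on Alice's side. He then resets his own system to a fixed state.
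\item Alice runs the apparatus during $[t-\delta,t]$ and measures $O$, with outcome $o_1$.
\item She draws a fair sign $b$. She prepares her system afresh, from $\mu$ if $b=1$ and from $\mu'$ if $b=-1$.
\item She runs the apparatus during $[t,t+\delta]$ and measures $O$, with outcome $o_2$.
\end{enumerate}
The apparatus only meets unentangled states, so its action on entangled states is irrelevant. Let $\Sigma$ be the mean of $bo_1o_2$ when Bob chooses $\mu$, minus its mean when he chooses $\mu'$. Since Bob can be arbitrarily far away, $\Sigma\ne0$ is a faster-than-light signal.

\begin{theorem}\label{thm:signal}
In any colored-noise model, for almost every $t$,
\begin{equation}\label{sigma}
\Sigma=\frac{\delta^2}2\,\E D_t^2+o(\delta^2),\qquad D_t=\int\tr\big(O\,V_t(\rho)\big)\,(\mu-\mu')(d\rho).
\end{equation}
The signal vanishes in all these protocols if and only if there are Hermitian operators $H_t$, random but independent of the state, such that $V_t(\rho)=-i[H_t,\rho]$ almost surely for almost every $t$.
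\end{theorem}
\begin{proof}
Let $\Phi_-$ and $\Phi_+$ be the flows in the two runs, and put
\[
D_\pm=\int\tr\big(O\,\Phi_\pm(\rho)\big)\,(\mu-\mu')(d\rho).
\]
Given the noise, the two runs are independent. Bob's choice changes the conditional mean of $o_1$ by $D_-$, and the conditional mean of $bo_2$ is $D_+/2$. Hence $\Sigma=\frac12\E[D_-D_+]$. Since $\int\rho\,(\mu-\mu')(d\rho)=0$, Lemma~\ref{lem:short} gives $D_\pm/\delta\to D_t$ in mean square. This proves Eq.~\eqref{sigma}, on a set of times that does not depend on $\mu$, $\mu'$ or $O$.

If the field is Hamiltonian, then $\Phi_-$ is linear and $D_-=0$. Conversely, suppose that $\Sigma$ always vanishes, and fix one of these times. Take a nontrivial relation $\sum_ia_i\rho_i=0$ among pure states, with real coefficients. Its trace gives $\sum_ia_i=0$, so its positive and negative parts, once normalised, are ensembles with the same density matrix. Apply Eq.~\eqref{sigma} to finitely many observables $O$ that span the Hermitian matrices. We obtain $\sum_ia_iV_t(\rho_i)=0$ almost surely.

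Choose a basis of the Hermitian matrices that consists of pure states. Let $L$ be the random linear map that agrees with $V_t$ on this basis. Almost surely, $V_t=L$ on a countable dense set of pure states, and by continuity on all of them.

Thus $L$ is tangent to the compact manifold of pure states, and each $e^{sL}$, $s\in\mathbb R$, maps that manifold onto itself. Being linear, it is an affine bijection of the density matrices. By Kadison's theorem and the identity $e^{sL}=(e^{sL/2})^2$, it is a unitary conjugation. A one-parameter group of unitary conjugations has a generator $-i[H_t,\cdot\,]$.
\end{proof}

A random unitary evolution preserves the uniform distribution on pure states. It therefore cannot drive all states towards the pointer subspaces.

\medskip
\noindent\textbf{Conclusion:} Every colored-noise model that causes collapse permits signalling.
\medskip

This applies to the models of Sec.~3, built on $\Hs_A\otimes\Hs_B$ with projectors acting on $\Hs_A$. They preserve the product states $\psi\otimes|0\rangle$ and cause collapse on them. Yet they satisfy the condition of \cite{witness} for every entangled input, and Eq.~\eqref{channel} is even a linear channel acting on $A$ alone. Linearity in one run says only that $\E D_\pm=0$, whereas two runs measure the correlation $\E[D_-D_+]$. For white noise the two factors are independent, and the correlation vanishes as well.

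Theorem~\ref{thm:signal} extends Gisin's argument \cite{Gisin} from deterministic fields to random ones. A reduction to random Hamiltonians was found earlier for linear equations driven by Ornstein--Uhlenbeck noise, from a normalisation condition \cite{BPP}.

\subsection{The White-Noise Limit is Singular}
The signal in Eq.~\eqref{sigma} is small, and one might hope that a very short correlation time makes all signals negligible. This fails for the two-state model used in \cite{MW1,Chawda}. With $\epsilon\mathcal N$ absorbed into the couplings, that model is
\begin{equation}\label{old}
\dot\psi=\big(J\langle\sigma_z\rangle+G\xi_t\big)\big(\sigma_z-\langle\sigma_z\rangle\big)\psi,\qquad J>0 .
\end{equation}
Let Alice apply $\sigma_x$ at the times $\Delta,2\Delta,\dots,T$, where $T/\Delta$ is even, and then measure $\sigma_z$. This is dynamical decoupling \cite{VL}, which has also been proposed as a test of collapse theories \cite{AHFB}. Here it removes the noise and leaves the nonlinearity intact.

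\begin{theorem}\label{thm:echo}
Let $G$ be arbitrary, and let $\xi$ be any state-independent noise with integrable paths. Using one Bell pair, Bob can send Alice one bit with error probability satisfying
\[
\lim_{\Delta\to0}P_{\rm err}\le\tfrac54\,e^{-4JT/3}.
\]
\end{theorem}
\begin{proof}
Write $z=\langle\sigma_z\rangle=\tanh y$. Eq.~\eqref{old} gives $\dot y=2J\tanh y+2G\xi_t$, and each gate sends $y$ to $-y$. Put $s(t)=(-1)^{\lfloor t/\Delta\rfloor}$ and $Y_t=s(t)y_t$. Since $\tanh$ is odd,
\begin{equation}\label{toggle}
Y_t=Y_0+2J\int_0^t\tanh Y_u\,du+R_\Delta(t),\qquad R_\Delta(t)=2G\int_0^ts(u)\xi_u\,du .
\end{equation}
For each noise path, $R_\Delta\to0$ uniformly on $[0,T]$. For continuous paths this follows by pairing adjacent intervals, and for integrable paths by approximation in $L^1$. By Gr\"onwall's inequality, $Y_T=y_T$ converges to the noiseless solution, for which $\sinh Y_T=e^{2JT}\sinh Y_0$.

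Put $z_0=e^{-4JT/3}$. To send $+1$, Bob prepares $z=z_0$ with probability $1/(1+z_0)$, divided equally between two opposite azimuths. Otherwise he prepares $z=-1$. The mean Bloch vector is zero, so a Bell pair suffices. To send $-1$, he reverses the signs.

Alice reads her outcome as the bit. The wrong pole is prepared with probability at most $z_0$. On the other states, the limiting error probability is
\[
\frac{1-\tanh|Y_T|}2\le\frac1{4\sinh^2Y_T}\le\frac{e^{-4JT}}{4z_0^2}=\frac{z_0}4 .\qedhere
\]
\end{proof}

Now let $\xi$ be real Ornstein--Uhlenbeck noise with covariance $e^{-|t-s|/\tau}$, and impose the fluctuation--dissipation relation $G^2=J/(4\tau)$. At fixed $\Delta$, as $\tau\to0$, the process $R_\Delta$ converges in law to $\sqrt{2J}$ times a Brownian motion. The solution of Eq.~\eqref{toggle} depends continuously on $R_\Delta$, and in the limit It\^o's formula makes $\tanh Y_t$ a martingale. Alice's outcome is then unbiased for either bit. Therefore
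\begin{equation}\label{limits}
\lim_{\Delta\to0}\lim_{\tau\to0}P_{\rm err}=\tfrac12,\qquad
\lim_{\tau\to0}\lim_{\Delta\to0}P_{\rm err}\le\tfrac54\,e^{-4JT/3}.
\end{equation}

\section{Nature of the Probabilities}
We close with the consequences for the interpretation proposed in \cite{Chawda}, and with the scope of the theorems.

\subsection{Implications for the Propensity Interpretation}
Eq.~\eqref{born} says that the weights give the right frequencies at every time. A single-case propensity reading asks for more: $p_j(t)$ should be the chance of outcome $j$, given the history up to $t$. Such conditional probabilities form a martingale. In a colored-noise model $p_j(t)$ is continuous and of finite variation, and a martingale with these properties is constant \cite[Ch.~IV]{RY}. The models of Sec.~3 thus have exact Born frequencies, although their weights cannot be these conditional chances throughout a collapse.

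The reconciliation with relativity in \cite{Chawda} relies on the absence of signalling. By Theorem~\ref{thm:signal}, no choice of colored noise or nonlinearity within Sec.~2.1 secures this. By Eq.~\eqref{limits}, white noise is not a uniformly valid approximation to the model \eqref{old} either. One must accept exactly white noise, leave the class of Sec.~2.1, or postulate a limit on the speed of local operations.

\subsection{Critiques and Limitations}
\begin{itemize}
\item The models establish existence. They are finite-dimensional and nonrelativistic, and they are not derived from a microscopic theory.
\item The law of the noise is independent of the state, but the operator to which it couples is not. Eq.~\eqref{model} also rotates phases. It is therefore more general than the form proposed in \cite{MW2}, which Proposition~\ref{prop:blind} rules out.
\item For entangled states, $\eta$ is not in general determined by the reduced state of the apparatus. Some such dependence is unavoidable. If a generator diagonal in the pointer basis depends only on that reduced state, then on $\sqrt p\,|00\rangle+\sqrt{1-p}\,|11\rangle$ it depends only on $p$, and Proposition~\ref{prop:blind} applies.
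\item Collapse as $t\to\infty$ at fixed $J$ is proved here only for pulsed noise. Theorem~\ref{thm:linear} assumes $J\tau\le1$, and we have not combined exact linearity with the limit $J\to\infty$ at fixed $\tau$.
\item The protocols of Sec.~4 need operations faster than the correlation time. They do not cover theories with a state-dependent noise law or a quantum memory, such as those of \cite{DS,AB,TW}.
\end{itemize}

\section{Conclusion}
Born's rule and causality place different demands on SUV. Born's rule can hold exactly at every stage of a collapse, for any correlation time, as a consequence of a phase symmetry of the noise. Even the full ensemble dynamics can be made linear. The earlier models failed because their weights evolved independently of their phases.

Causality also constrains the correlations between successive runs. For regular, state-independent colored noise, that constraint leaves only random Hamiltonians. In the standard two-state model, the violation can be made nearly maximal at every nonzero correlation time.

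\end{document}
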